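\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\Eq{\mathcal{E}}
\def\Area{\operatorname{Area}}
\def\depth{\operatorname{depth}}

\begin{document}

\title{Hofer's metric on diameters and the Borsuk--Ulam theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Main result}\label{S:result}

Give the open unit disk $D\subset\CC$ the area form $\omega=\frac1\pi dx\wedge dy$, and put $L_0=D\cap\RR$. By a \emph{diameter} we mean a smoothly embedded arc which agrees with $L_0$ outside a compact subset of $D$ and has area $1/2$ on each side. Let $\Eq$ be the set of diameters and $d$ the Hofer distance on it. The aim of this note is an elementary proof of the following theorem of Khanevsky~\cite{Kh}.

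\begin{thm}\label{T:infinite}
The distance $d$ is unbounded on $\Eq$.
\end{thm}

The proof counts the eigenvalues of two diagonal matrices and compares the counts by a minimax on a finite-dimensional sphere. Beyond calculus, it needs only the Borsuk--Ulam theorem.

The resulting estimate also determines the best coefficient in Khanevsky's linear bound, which \cite{Kh} places between $\frac1{16}$ and $\frac18$. Call two diameters \emph{transverse} if their intersection consists of two end segments and finitely many transverse \emph{crossings}.

\begin{thm}\label{T:bound}
Transverse diameters $L,L'$ with $n$ crossings satisfy $d(L,L')\le\frac{n+3}{8}$. For every odd $n$ and every $\eta>0$ there is such a pair with $d(L,L')>\frac{n+1}{8}-\eta$.
\end{thm}

Section~\ref{S:infinite} contains the whole proof of Theorem~\ref{T:infinite}, followed by the examples for Theorem~\ref{T:bound}. The upper bound is proved in Section~\ref{S:bound}, and Section~\ref{S:generalize} treats balls of higher dimension.

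\medskip

\emph{Earlier work.}
Khanevsky deduces Theorem~\ref{T:infinite} from the Calabi quasimorphisms of Entov and Polterovich~\cite{EP}, which are built from Floer homology and the quantum product. Seyfaddini~\cite{Se} extends the theorem to balls with the same tools, and reports another proof, by Khanevsky and Zapolsky, based on Lagrangian spectral invariants. Trifa~\cite{Tr} treats links in the disk, again with Floer-theoretic quasimorphisms. Humili\`ere~\cite{Hu} bounds $d$ from above by Maslov indices.

We use none of these results, but we borrow several ideas. The radial twists, and the tree in Section~\ref{S:bound}, come from~\cite{Kh}. The rescaling $s^2G(w/s)$ is Alexander's trick, applied to this problem in~\cite{Se}. Lifting a Hamiltonian to a homogeneous function and studying a nonlinear eigenvalue problem is the method of Fortune and Weinstein~\cite{FW}, carried over to real boundary conditions by Chang and Jiang~\cite{CJ}. Our minimax value is a relative of Givental's nonlinear Maslov index~\cite{Gi} and Th\'eret's rotation numbers~\cite{Th}. What we add is the observation that Theorem~\ref{T:infinite} requires only a finite Fourier truncation of this problem, with no invariant to construct and no product inequality to prove.

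\section{Unboundedness of the distance}\label{S:infinite}

Write $\langle\cdot,\cdot\rangle$ for the real Euclidean product. On both $\CC$ and $\CC^2$ we use the symplectic form $\frac1\pi\langle i\,\cdot,\cdot\rangle$, and a Hamiltonian $H$ generates the vector field $\pi i\nabla H$. Hamiltonians on $D$ are smooth and compactly supported. Recall that
\[
 d(L,L')=\inf_H\int_0^1(\max H_t-\min H_t)\,dt ,
\]
where $H$ runs over the Hamiltonians whose time-one map takes $L$ to $L'$.

\begin{prop}\label{P:twist}
Let $k:[0,1]\to\RR$ be smooth, convex and zero near $1$, and let $\kappa_t$ be the flow of $K(w)=k(|w|^2)$. Then $d(L_0,\kappa_1L_0)\ge k(1/2)$.
\end{prop}

Since $k(1/2)$ can be as large as we please, this implies Theorem~\ref{T:infinite}. We derive it from a statement about Hamiltonians which bring $L_0$ back to itself.

\begin{prop}\label{P:loop}
Suppose that the time-one map of $G$ preserves $L_0$. If $\ell$ is an affine function and $G_t(w)\le\ell(|w|^2)$ for all $t$ and $w$, then $\ell(1/2)\ge0$.
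\end{prop}

\begin{proof}[Proof of Proposition~\ref{P:twist}]
Let $H$ generate a flow $\phi_t$ with $\phi_1L_0=\kappa_1L_0$. Take a smooth function $m(t)>\max H_t\geq 0$ and put $M=\int_0^1m$. Using $M^{-1}\int_0^tm$ as the new time, we may assume $H\le M$. The flow $\kappa_t^{-1}\phi_t$ returns $L_0$ to itself, and by convexity its Hamiltonian satisfies
\[
 H_t(\kappa_tw)-K(w)\le M-k(\tfrac12)-k'(\tfrac12)\bigl(|w|^2-\tfrac12\bigr).
\]
Proposition~\ref{P:loop} gives $M\ge k(1/2)$. For the original $H$, the number $M$ can be arbitrarily close to $\int_0^1\max H_t\,dt$, and $\min H_t\le0$. The claim follows.
\end{proof}

Two lemmas prepare the proof of Proposition~\ref{P:loop}. The first is the classical Lusternik--Schnirelmann form of the minimax principle for eigenvalues. For an even $C^1$ function $f$ on the unit sphere $S$ of a Euclidean space $E$, and $1\le j\le\dim E$, put
\[
 \lambda_j(f)=\inf\{\max f\circ u \;:\; u:S^{j-1}\to S\text{ continuous and odd}\}.
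\]
Clearly $\lambda_j$ is monotone in $f$ and continuous in the uniform norm.

\begin{lm}\label{L:minimax}
The number $\lambda_j(f)$ is a critical value of $f$. If $f$ is a quadratic form, it is the $j$-th smallest eigenvalue, counted with multiplicity.
\end{lm}

\begin{proof}
Suppose that $c=\lambda_j(f)$ is a regular value. The flow of a smooth odd vector field close to $-\nabla f$ carries $\{f\le c\}$ into $\{f<c\}$. By compactness it does the same to $\{f\le c+\varepsilon\}$ for some $\varepsilon>0$. Composing it with a nearly optimal $u$ contradicts the definition of $c$.

For a quadratic form, the sphere spanned by the first $j$ eigenvectors gives one inequality. For the other, the Borsuk--Ulam theorem says that an odd continuous map $S^{j-1}\to\RR^{j-1}$ has a zero. So the image of any $u$ contains a vector orthogonal to the first $j-1$ eigenvectors.
\end{proof}

Next we lift Hamiltonians from $D$ to $\CC^2$. A point $z=(z_1,z_2)$ with $z_1\ne0$ can be written uniquely as
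\[
 z=re^{i\theta}\bigl(\sqrt{1-|w|^2},\,w\bigr),\qquad r>0,\quad \theta\in\RR/2\pi\mathbb Z,\quad w\in D .
\]
Set $\widehat G_t(z)=r^2G_t(w)$, extended by zero to $\{z_1=0\}$. This function is smooth away from the origin and $C^1$ on $\CC^2$, and $\widehat G_t(cz)=|c|^2\widehat G_t(z)$ for $c\in\CC$. Hence its flow $\Phi_t$ preserves $|z|$ and commutes with complex scalars.

\begin{lm}\label{L:lift}
If the time-one map of $G$ preserves $L_0$, then $\Phi_1(\RR^2)\subset\RR^2$.
\end{lm}

\begin{proof}
The symplectic form of $\CC^2$ has the primitive
\[
 \alpha=\tfrac1{2\pi}\langle iz,dz\rangle=\tfrac{r^2}{2\pi}\bigl(d\theta+\langle iw,dw\rangle\bigr).
\]
In these coordinates Hamilton's equations give $\dot r=0$ and $\dot w=\pi i\nabla G_t(w)$, so $\Phi_t$ covers the flow of $G$. Being symplectic and homogeneous, $\Phi_1$ preserves $\alpha$.

The form $\alpha$ vanishes on the arc $\Gamma=\{r=1,\ \theta=0,\ w\in L_0\}$, hence on $\Phi_1(\Gamma)$. Along $\Phi_1(\Gamma)$ the coordinate $w$ is real, and therefore $d\theta=0$. The ends of $\Gamma$ do not move, so $\theta=0$ throughout and $\Phi_1(\Gamma)\subset\RR^2$. Finally, the real multiples of $\Gamma$ are dense in $\RR^2$.
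\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:loop}]
Extend $G$ by zero to $\CC$, and let $\psi_t$ be its flow. Put $G^s_t(w)=s^2G_t(w/s)$ for $0<s\le1$, and $G^0=0$. For $s>0$ the flow of $G^s$ is $s\psi_t(w/s)$, so the time-one map of every $G^s$ preserves $L_0$. The family $G^s$ is supported in a fixed compact subset of $D$ and is $C^1$-continuous in $s\in[0,1]$. Thus $\widehat G^s_t(z)$ and $\nabla\widehat G^s_t(z)$ are continuous in $(s,t,z)$, and $|\nabla\widehat G^s_t(z)|\le C|z|$.

Let $E_N$ be the space of paths
\[
 \gamma(t)=\sum_{|q|\le N}e^{i\pi qt}c_q,\qquad c_q\in\RR^2,\quad t\in[0,1].
\]
They begin and end in $\RR^2$. The summands are orthogonal in the real Hilbert space $L^2([0,1],\CC^2)$. The orthogonal projections $P_N$ onto $E_N$ converge strongly to the identity, since any path extended to $[-1,1]$ by $\gamma(-t)=\overline{\gamma(t)}$ has real Fourier coefficients. On the unit sphere of $E_N$ consider the even $C^1$ functions
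\[
 A_s(\gamma)=\sum_{|q|\le N}\frac q2\,|c_q|^2-\int_0^1\widehat G^s_t(\gamma(t))\,dt .
\]

Fix $0<\delta<1/2$. \emph{We claim that for large $N$, none of the functions $A_s$ has $\delta$ as a critical value.} By Euler's identity, the Lagrange multiplier at a critical point equals the critical value. The first term of $A_s$ has gradient $-i\dot\gamma/\pi$, so a critical point of value $\delta$ satisfies
\begin{equation}\label{E:crit}
 \dot\gamma=\pi i\,P_N\nabla\widehat G^s_t(\gamma)+2\pi i\delta\gamma,\qquad \|\gamma\|_{L^2}=1 .
\end{equation}
Suppose that there are solutions for a sequence $N\to\infty$, with $s$ depending on $N$. Their derivatives are bounded in $L^2$. By the Arzel\`a--Ascoli theorem we may pass to a subsequence along which $s$ converges and the paths converge uniformly. The right side of \eqref{E:crit} then converges in $L^2$. The limit path $\gamma$ is nonzero, has both ends in $\RR^2$, and solves \eqref{E:crit} with $P_N$ deleted. That is,
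\[
 \gamma(t)=e^{2\pi i\delta t}\,\Phi^s_t(\gamma(0)),
\]
where $\Phi^s_t$ is the flow of $\widehat G^s$. By Lemma~\ref{L:lift}, $\Phi_1^s(\gamma(0))$ is a nonzero real vector. As $e^{2\pi i\delta}$ is not real, $\gamma(1)\notin\RR^2$. This contradiction proves the claim.

Take $N$ large and $j=2N+2$. The quadratic form $A_0$ has eigenvalues $q/2$, $|q|\le N$, each occurring twice, so $\lambda_j(A_0)=0$. The number $\lambda_j(A_s)$ is continuous in $s$ and never equals $\delta$, by Lemma~\ref{L:minimax} and the claim. Therefore $\lambda_j(A_1)<\delta$.

The hypothesis on $G$ means that $\widehat G_t(z)\le\ell(0)|z_1|^2+\ell(1)|z_2|^2$. Consequently $A_1\ge Q$, where $Q$ is a diagonal quadratic form with eigenvalues
\[
 \tfrac q2-\ell(0)\quad\text{and}\quad\tfrac q2-\ell(1),\qquad |q|\le N .
\]
Since $\lambda_j(Q)\le\lambda_j(A_1)<\delta$, at least $2N+2$ of them are less than $\delta$. For fixed $a$ and large $N$, at most $N+1+2(a+\delta)$ integers $q\ge-N$ satisfy $\frac q2-a<\delta$. Hence
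\[
 2N+2\le 2N+2+2\ell(0)+2\ell(1)+4\delta ,
\]
which says that $\ell(1/2)\ge-\delta$. Now let $\delta\to0$.
\end{proof}

Theorem~\ref{T:infinite} is proved. The same twists give the second half of Theorem~\ref{T:bound}.

\begin{cor}
For $n=2m+1$ and $\eta>0$ there is a diameter $L$, transverse to $L_0$ with $n$ crossings, such that $d(L_0,L)>\frac{n+1}8-\eta$.
\end{cor}

\begin{proof}
Choose $k$ with $k''>0$ on some interval $[0,c)$, $c<1$, with $k=0$ on $[c,1]$, and with $m<-2k'(0)<m+1$. The diameter $L=\kappa_1L_0$ is parametrized by $x\mapsto xe^{2\pi ik'(x^2)}$. Apart from the end segments, it meets $L_0$ at $x=0$ and at the $2m$ points where $-2k'(x^2)\in\{1,\dots,m\}$, always transversely. We can keep $-2k'$ close to $m+1$ except very near $1$. Then $k(1/2)=-\int_{1/2}^1k'$ is as close to $\frac{m+1}4=\frac{n+1}8$ as we wish, and Proposition~\ref{P:twist} applies.
\end{proof}

\section{The upper bound}\label{S:bound}

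This section is independent of the previous one. We follow Khanevsky's plan of deleting the leaves of a tree, but we pay for each deletion by the standard estimate in terms of swept area.

\begin{lm}\label{L:sweep}
Let $\gamma_t:(-1,1)\to D$, $t\in[0,1]$, be a smooth family of parametrized diameters, independent of $t$ near the ends. The distance between the first and the last is at most half of the swept area $\iint|\omega(\partial_t\gamma,\partial_x\gamma)|\,dx\,dt$.
\end{lm}

\begin{proof}
The function $\beta_t=\omega(\partial_t\gamma,\partial_x\gamma)$ has integral zero, because the areas on the two sides are constant. So it has a compactly supported primitive $h_t$, and $\max h_t-\min h_t\le\frac12\int|\beta_t|$. Using a tubular neighborhood and a cutoff, extend $-h_t\circ\gamma_t^{-1}$ to a Hamiltonian $H_t$ with the same range. Its vector field differs from $\partial_t\gamma$ by a vector tangent to the curve, so its flow carries the first diameter to the last.
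\end{proof}

Let $L,L'$ be transverse. Denote by $p_1,\dots,p_n$ the crossings in their order along $L$, and by $p_0,p_{n+1}$ the inner endpoints of the common end segments. Fix a component $U$ of $D\setminus L'$, and call an arc $p_ip_{i+1}$ of $L$ a \emph{chord} if it lies in $U$. The chords cut $U$ into \emph{faces}. These are the vertices of a tree whose edges are the chords and whose root is the face adjacent to $\partial D$. The \emph{depth} of a face is its distance from the root.

\begin{prop}\label{P:tree}
We have $d(L,L')\le\Psi(L)$, where
\[
 \Psi(L)=\sum_{\text{faces }v}\lceil\depth(v)/2\rceil\cdot\Area(v).
\]
\end{prop}

\begin{proof}
We use induction on $n$. We shall work in charts around bigons in which $L'$ is the $x$-axis and the arcs of $L$ are graphs. Such a chart is obtained by choosing, near each corner, vertical lines which both curves cross in the same direction, and continuing this foliation through the bigon. If $\omega=\rho\,dx\wedge dy$ in the chart, we replace $y$ by $\int_0^y\rho(x,u)\,du$, so that $\omega=dx\wedge dy$.

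\emph{Case 1: all depths are at most $1$.} Then each chord joins two of the points $p_i$ which are neighbors on $L'$. We check that the $p_i$ have the same order on $L'$ as on $L$. Suppose that $p_0,\dots,p_i$ come first on $L'$, in this order, and that the set $P$ of points $p_l$ strictly between $p_i$ and $p_{i+1}$ is nonempty. Then $p_ip_{i+1}$ is not a chord. If $p_l\in P$, then $i+1<l\le n$, and the arc $p_lp_{l+1}$ either is a chord or is nested inside $p_ip_{i+1}$. In both cases $p_{l+1}\in P$. Hence $p_{n+1}\in P$, which is absurd, since $p_{n+1}$ comes last on $L'$.

Thus $L$ and $L'$ bound a chain of bigons, and in a chart around this chain $L$ is the graph of a compactly supported function $g$ with $\int g=0$. The graphs of $tg$, $0\le t\le1$, sweep the area $\int|g|=2\Psi(L)$, and Lemma~\ref{L:sweep} applies.

\emph{Case 2: the maximal depth is $j\ge2$.} Let $v$ be a face of depth $j$ and area $a$, with parent $v'$ and grandparent $v''$. It is a bigon, and its corners are crossings, since they lie strictly between the ends of the chord separating $v'$ from $v''$. Take a chart around $v$ and prolong it through $v'$ until it just enters $v''$. In this chart $U=\{y<0\}$, and $L$ consists of two graphs $g_2<g_1$. Here $v=\{g_1<y<0\}$, and $g_2<0$ describes a piece of the chord between $v'$ and $v''$.

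Given $\varepsilon>0$, choose a smooth compactly supported $\chi(x)\ge0$, slightly larger than $-g_1$ where $g_1\le0$, such that
\[
 g_2+\chi<0<g_1+\chi,\qquad a\le b:=\textstyle\int\chi\le a+\varepsilon .
\]
Move both graphs by $t\chi$, $0\le t\le1$. They remain disjoint and the area between them is constant, so this is a path of diameters. It sweeps the area $2b$, and ends at a diameter $\widetilde L$ transverse to $L'$ with $n-2$ crossings. The leaf $v$ has disappeared, $v'$ has gained the area $a-b$, and $v''$ has gained $b$. Nothing else in the tree has changed. So $\Psi$ has dropped by $a$ if $j$ is odd, and by $b$ if $j$ is even. By Lemma~\ref{L:sweep} and induction,
\[
 d(L,L')\le b+\Psi(\widetilde L)\le\Psi(L)+\varepsilon. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:bound}]
Only the upper bound remains. Choose the side $U$ which contains at most half of the $n+1$ arcs $p_ip_{i+1}$. Then every face has depth at most $\frac{n+1}2$, so $\lceil\depth(v)/2\rceil\le\frac{n+3}4$. Since $\Area(U)=\frac12$, Proposition~\ref{P:tree} gives $d(L,L')\le\frac{n+3}8$.
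\end{proof}

\section{Generalizations}\label{S:generalize}

The proof of Theorem~\ref{T:infinite} works equally well for the unit ball in $\CC^m$, with $L_0$ its real part. One lifts to $\CC^{m+1}$ by the same formula, and $\Gamma$ becomes a real hemisphere. With $j=(m+1)(N+1)$, the eigenvalues $\frac q2-\ell(1)$ now occur $m$ times each, and the count gives $\ell(0)+m\ell(1)\ge0$. Taking the tangent line to $k$ at $\frac m{m+1}$, we obtain
\[
 d(L_0,\kappa_1L_0)\ge k\bigl(\tfrac m{m+1}\bigr).
\]
This recovers the unboundedness proved in~\cite{Se}.

The corresponding question for equators of $S^2$, left open in~\cite{Kh}, was recently settled by Polterovich and Shelukhin~\cite{PS} using Floer theory in a symmetric product. Our argument does not reach that case: both the rescaling and Lemma~\ref{L:lift} use that the Hamiltonians vanish near $\partial D$.

\end{document}
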